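\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Distance between two steady states]{The Distance between the Steady States of Two Harmonic Chains with Bulk Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A harmonic chain between two heat baths has the same stationary covariances whether its bulk is perturbed by velocity flips or by self-consistent reservoirs. We determine how far apart the two steady states are as measures on the whole phase space. Their relative entropy converges, as the chain grows, to an explicit finite function of the ratio of the bath temperatures. We also find the limits of their likelihood ratio and of their total variation distance. Up to a vanishing total variation error, the velocity flip state is the self-consistent state with a Brownian bridge added to its temperature profile. The results hold for all temperatures and noise strengths, with or without pinning.
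\end{abstract}

\maketitle

\section{Introduction}

Let $N$ oscillators with positions $q_x$ and momenta $p_x$ have the energy
\[
\mc H=\frac12\sum_{x=1}^N(p_x^2+\nu^2q_x^2)+\frac12\sum_{x=0}^N(q_{x+1}-q_x)^2,\qquad q_0=q_{N+1}=0,
\]
with $\nu\ge0$. Put $\Phi=\nu^2-\Delta$, where $\Delta$ is the discrete Dirichlet Laplacian, and let $f_x=-(\Phi q)_x$ be the force on particle $x$. The Liouville operator is
\[
\mc A=\sum_{x=1}^NA_x,\qquad A_x=p_x\frac{\partial}{\partial q_x}+f_x\partial_x,\qquad \partial_x=\frac{\partial}{\partial p_x}.
\]
The end sites $b=1,N$ are coupled to Langevin baths at temperatures $T_1=T_\ell>0$ and $T_N=T_r>0$.

In the \emph{velocity flip model}, the map $\Gamma_x:p_x\mapsto-p_x$ acts at rate $\gamma_x/2$. With $\nabla_x=1-\Gamma_x$, the generator is
\[
\mc L=\mc A-\frac12\sum_x\gamma_x\nabla_x+\sum_{b=1,N}\bigl(T_b\partial_b^2-p_b\partial_b\bigr).
\]
We take $\gamma_x=\gamma>0$ for $1<x<N$, and either $\gamma_1=\gamma_N=\gamma$ or $\gamma_1=\gamma_N=0$. The unique stationary state is denoted by $\mu$.

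In the \emph{self-consistent model} \cite{BLL}, the flip at $x$ is replaced by a Langevin reservoir of friction $\gamma_x$, whose temperature equals the stationary mean of $p_x^2$. The stationary state, denoted by $G$, is a centered Gaussian measure. The stationary equations for the second moments are the same in both models, so $\mu$ and $G$ have the same covariance $\bar C$ \cite{DKL}. This requires the two noises to act on the same sites. Our two choices of $\gamma_1,\gamma_N$ cover the conventions used for the two models in \cite{BKLL}.

Bernardin, Kannan, Lebowitz and Lukkarinen \cite{BKLL} proved that $\mu$ is a mixture of Gaussian measures, with a mixing measure that is not explicit. They showed that the energy has no long range correlations under $G$, and derived informally that it has such correlations under $\mu$. Later work on the flip dynamics concerns the hydrodynamic limit and thermalization \cite{Si,Luk}, and recently the law of large numbers for the energy on a ring \cite{KOS}. Here we compare $\mu$ and $G$ on all observables at once. To our knowledge, even a bound on their relative entropy that is uniform in $N$ is new.

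The closest earlier results concern the open exclusion process. Derrida, Lebowitz and Speer \cite{DLS} found by a formal expansion that its entropy differs from the local equilibrium value by the logarithm of a regularized determinant, and they expected the same for other diffusive systems. Bodineau and Dagallier \cite{BD} studied this correction by adding pair correlations to the reference measure in the relative entropy method \cite{Yau,JM}. We obtain a formula of the kind predicted in \cite{DLS} for a system in which transport is Hamiltonian and the bulk noise moves no energy.

The results are stated in Section \ref{s:res}. Section \ref{s:cov} estimates $\bar C$ and the higher correlations, and Section \ref{s:fl} treats the energy fluctuations in the diffusive scale. Section \ref{s:ent} gives a sharp upper bound on the relative entropy, from which the results are deduced in Section \ref{s:end}. The Appendices contain the more technical estimates.

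\section{The steady states}\label{s:res}

Assume $T_\ell\ne T_r$; otherwise $\mu=G$. Set
\[
\tau=T_r-T_\ell,\qquad \lambda=\ln(T_r/T_\ell),\qquad T(u)=T_\ell+\tau u\quad(0\le u\le 1).
\]
For a function $\vp$ on $[0,1]$ we write $\vp_x=\vp(\frac{x-1}{N-1})$. The energy $\mc E_x$ of site $x$ consists of $\frac12(p_x^2+\nu^2q_x^2)$ and half the energy of each adjacent bond. The two bonds attached to the walls are given entirely to sites $1$ and $N$. The energy fluctuation field is
\[
Y(\vp)=N^{-1/2}\sum_{x=1}^N\vp_x\bigl(\mc E_x-G(\mc E_x)\bigr).
\]
Let $\Delta_0$ be the Dirichlet Laplacian on $[0,1]$, and regard $T$ as a multiplication operator. The operator $\mathsf k=\tau^2T^{-1}(-\Delta_0)^{-1}T^{-1}$ has the eigenvalues and orthonormal eigenfunctions
\[
\kappa_n=\frac{\lambda^2}{\pi^2n^2+\lambda^2/4},\qquad
e_n=\Bigl(\frac{2\tau}{\lambda T}\Bigr)^{1/2}\sin\Bigl(\frac{\pi n}{\lambda}\ln\frac T{T_\ell}\Bigr),\qquad n\ge1 .
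\]
Indeed, $v=Te_n$ solves the Euler equation $-\kappa_nT^2\,d^2v/dT^2=v$. Define
\[
\xi_n^N=Y(e_n/T),\qquad
L^{(m)}(\xi)=\prod_{n\le m}(1+\kappa_n)^{-1/2}\exp\Bigl\{\frac{\kappa_n\xi_n^2}{2(1+\kappa_n)}\Bigr\}.
\]
Let $L_N=d\mu/dG$ and $H(\mu|G)=\mu(\ln L_N)$.

\begin{theorem}\label{main}
For all $\nu\ge0$, $\gamma>0$ and $T_\ell\ne T_r$,
\begin{equation}\label{Hlim}
\lim_{N\to\infty}H(\mu|G)=H_\infty:=\frac\lambda2\coth\frac\lambda2-1-\frac12\ln\frac{\sinh(\sqrt5\,\lambda/2)}{\sqrt5\,\sinh(\lambda/2)} .
\end{equation}
Moreover, for every $\ve>0$,
\begin{equation}\label{Llim}
\lim_{m\to\infty}\limsup_{N\to\infty}G\bigl(|L_N-L^{(m)}(\xi^N)|>\ve\bigr)=0 .
\end{equation}
\end{theorem}

The proof is completed in Section \ref{s:end}. By the standard expansions of $\coth$ and $\sinh$,
\[
H_\infty=\tfrac12\sum_n\bigl(\kappa_n-\ln(1+\kappa_n)\bigr)=-\tfrac12\ln{\det}_2(1+\mathsf k),
\]
and $H_\infty\sim\lambda^4/360$ as $\lambda\to0$. Since the covariances agree, $H(\mu|G)$ is also the difference $S(G)-S(\mu)$ of the Gibbs--Shannon entropies.

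Let $\xi_n$ be independent standard Gaussian variables, and put $L_\infty=\lim_mL^{(m)}(\xi)$. As $\sum\kappa_n<\infty$, this limit is almost surely positive and has mean one.

\begin{cor}\label{c1}
Under $G$, $L_N$ converges in law to $L_\infty$. The states $\mu$ and $G$ are mutually contiguous, and
\[
\lim_{N\to\infty}\sup_A|\mu(A)-G(A)|=\tfrac12\E|L_\infty-1|\in(0,1).
\]
Under $\mu$, the variables $Y(\vp)$, for continuous $\vp$, converge jointly in law to the centered Gaussian field with covariance $T^2+\tau^2(-\Delta_0)^{-1}$.
\end{cor}

The last assertion is the covariance predicted in \cite{BKLL}. The first ones say that no test based on one complete microscopic configuration distinguishes the two models with vanishing error. Moreover, by \eqref{Llim}, all the available information lies in the macroscopic energy field.

Next we make the mixture of \cite{BKLL} explicit, up to a vanishing error. Equip phase space with the norm $|z|^2=2\mc H(z)$, and define $M_\vp$ by
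\[
\ip{z,M_\vp z}=2\sum_x\vp_x\mc E_x .
\]
In this norm the Gibbs state at temperature one has identity covariance, and adding $M_\vp$ to a covariance raises the local temperature by $\vp$. Let $T_-$ and $T_+$ be the smaller and the larger bath temperature. Let $G^\vartheta$ be the centered Gaussian measure with covariance $\bar C+N^{-1/2}M_\vartheta$ if $\|\vartheta\|_\infty\le T_-\sqrt N/2$, and let $G^\vartheta=G$ otherwise.

\begin{cor}\label{c2}
If $\vartheta/\tau$ is a standard Brownian bridge on $[0,1]$, the total variation distance between $\mu$ and $\E\,G^\vartheta$ tends to zero.
\end{cor}

Exact hidden temperature representations are known for the KMP model \cite{DFG} and for the harmonic process, where a Brownian bridge also appears \cite{RvT}. Our results concern dimension one, and we obtain no rate of convergence. The large deviations and the stretch fluctuations discussed in \cite{BKLL} are not treated.

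\section{Covariances and higher correlations}\label{s:cov}

Constants in $\lesssim$ and $O(\cdot)$, and the small constants $\alpha>0$, may depend on the parameters, the test functions and the degrees of polynomials. They do not depend on $N$ or on time.

\subsection{Polynomials}
We identify linear functions with vectors using the norm $|z|$. The $p_x$ are then orthonormal and orthogonal to the span $V_q$ of the $q_x$, and
\[
\ip{q_x,q_y}=\Phi^{-1}_{xy},\qquad \ip{f_x,q_y}=-\delta_{xy},\qquad\ip{f_x,f_y}=\Phi_{xy}.
\]
The operator $A_x$ generates rotations of the plane spanned by $p_x$ and $f_x$. Put $g_x=q_{x+1}-q_x$ and $c_x=\frac12(g_x+g_{x-1})$. A family $(v_x)$ is called \emph{Bessel} if $\sum_x\ip{v_x,z}^2\lesssim|z|^2$. The families $p_x$, $g_x$, $\nu q_x$, $f_x$ and $c_x$ are Bessel.

Let $\mc P_n$ be the space of homogeneous polynomials of degree $n$. In orthonormal coordinates, give it the scalar product in which the monomials $z^\beta$ are orthogonal with $\|z^\beta\|^2=\beta!$. The derivative $\partial_v$ along $v$ is adjoint to multiplication by $v$, and orthogonal maps act unitarily. A linear map of phase space induces a derivation of $\mc P_n$ whose norm is at most $n$ times its own. We have $\|PP'\|\lesssim\|P\|\,\|P'\|$ and $\|\nabla_xP\|\le2\|\partial_xP\|$. For a Bessel family,
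\begin{equation}\label{bessel}
\sum_x\|\partial_{v_x}P\|^2\lesssim\|P\|^2,\qquad\Bigl\|\sum_xv_xP_x\Bigr\|^2\lesssim\sum_x\|P_x\|^2 .
\end{equation}

A symmetric operator $X$ is identified with $\ip{z,Xz}\in\mc P_2$, so that $\|X\|$ is $\sqrt2$ times its Hilbert--Schmidt norm. We use the same normalization for all operators on phase space. For $P\in\mc P_2$ we write $X[P]=\tr(XP)$; thus $X[vv']=\ip{v,Xv'}$ and $G(P)=\bar C[P]$. Products involving $\bar C$ or $M_\vp$ are operator products.

\subsection{Local quantities}
The energy current and its potential are
\[
j_x=-\tfrac12(p_x+p_{x-1})g_{x-1}\quad(2\le x\le N),\qquad
\phi_x=\tfrac12(p_x^2+g_xg_{x-1}-\nu^2q_x^2).
\]
With $j_1=j_{N+1}=0$, direct computation gives $\mc A\mc E_x=j_x-j_{x+1}$, and $\mc Aj_x=\phi_{x-1}-\phi_x$ for $2\le x\le N$. The diffusivity $D$ is given by
\[
\gamma D=\int_{-\pi}^\pi\frac{\sin^2k}{\nu^2+2-2\cos k}\frac{dk}{2\pi}=\frac1{2+\nu^2+\sqrt{\nu^2(\nu^2+4)}} .
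\]
We call $d_x\in\{p_x^2,\ \mc E_x,\ c_x^2,\ \phi_x\}$ a \emph{density}. Its mean $\bar d$ in the infinite chain at temperature one is $1$, $1$, $\gamma D$, $\gamma D$ respectively. Set
\[
\Lambda^d_\vp=N^{-1/2}\sum_x\vp_xd_x,\qquad Y^d(\vp)=\Lambda_\vp^d-G(\Lambda^d_\vp),\qquad\Lambda_\vp=\Lambda_\vp^{\mc E}.
\]
Then $\|\Lambda^d_\vp\|\lesssim1$ and $\|\Lambda_\vp^d\|_{\rm op}\lesssim N^{-1/2}$.

If $\nu=0$, then $\ip{g_x,g_y}=\delta_{xy}-1/(N+1)$. If $\nu>0$, then $\Phi^{-1}_{xy}$ decays exponentially, and it approaches its infinite volume value exponentially fast away from the ends. Consequently $\sum_x|\tr d_x-\bar d|^2\lesssim1$.

Let $\iota$ be the isometry $z\mapsto(p,g,\nu q)$. Then $M_\vp=\iota^*\tilde\vp\,\iota$, where $\tilde\vp$ is a diagonal matrix of values of $\vp$, averaged over the two ends in the case of a bond. For Lipschitz $\vp$, the preceding formulas show that $[\tilde\vp,\iota\iota^*]$ has bounded Hilbert--Schmidt norm. Hence, for Lipschitz $\vp,\psi$ and $v_x\in\{p_x,g_x,g_{x-1},\nu q_x\}$,
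\begin{equation}\label{toep}
\|M_\vp M_\psi-M_{\vp\psi}\|\lesssim1,\qquad\sum_x|(M_\vp-\vp_x)v_x|^2\lesssim1,\qquad\frac{\tr M_\vp}{2N}\to\int_0^1\vp .
\end{equation}

\subsection{The generator at zero temperature}
The operator $\mc L_0=\mc L-\sum_bT_b\partial_b^2$ preserves $\mc P_n$. Its adjoint is $\mc L_0^*=\Gamma\mc L_0\Gamma$, where $\Gamma=\prod_x\Gamma_x$. Define
\[
\mc D(P)=\|\mc AP\|^2+\sum_x\|\nabla_xP\|^2+\sum_b\|\partial_bP\|^2,\qquad
\|F\|_{-1}=\sup_{\mc D(P)\le1}\ip{F,P}.
\]

\begin{lemma}\label{gen}
Let $n\ge1$ and $P\in\mc P_n$.

{\rm(a)} There is a quadratic form $\mc N(P)\asymp\|P\|^2$ such that $\dot P=\mc L_0P+F$ implies
\[
\tfrac d{dt}\mc N(P)\le-\alpha\mc D(P)+\alpha^{-1}\|F\|_{-1}^2 .
\]
In particular $\mc D(P)\lesssim\|\mc L_0P\|_{-1}^2$. The same statements hold for $\mc L_0^*$.

{\rm(b)} We have $\sum_x\|A_xP\|^2\lesssim\mc D(P)$, $\|\partial_xP\|^2\lesssim x\,\mc D(P)$, $\|P\|^2\lesssim N^2\mc D(P)$ and
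\[
\sum_x\|\partial_x\partial_{c_x}P\|^2\lesssim N\mc D(P).
\]

{\rm(c)} If $n=4$, then $\sum_{x<N}\sum_y|(\partial_{x+1}^2-\partial_x^2)\partial_{c_y}^2P|^2\lesssim\mc D(P)$.
\end{lemma}

\begin{lemma}\label{quad}
For $X\in\mc P_2$ put $\mc D'(X)=\sum_x(\|\nabla_xX\|^2+\|A_xX\|^2)$. For every density and every $\delta\in(0,1)$,
\[
N^{-1/2}\sum_x\bigl|X[d_x]-\bar d\,X[p_x^2]\bigr|\lesssim\delta^{-1/2}\mc D'(X)^{1/2}+(\delta^{1/4}+N^{-1/2})\|X\| .
\]
Moreover $\|\phi_1\|_{-1}+\|\phi_N\|_{-1}\lesssim\ln N$.
\end{lemma}

\begin{lemma}\label{relax}
The random linear flow $R_{t,s}$ generated by $\mc L_0$ satisfies $\E|R_{t,0}z|^2\lesssim e^{-\alpha t/N^2}|z|^2$.
\end{lemma}

These three lemmas are proved in Appendix \ref{a:gen}.

As in \cite{BKLL}, we correct the energy by a multiple of the current:
\[
\hat\Lambda_\vp=\Lambda_\vp+\gamma^{-1}N^{-1/2}\sum_{x=2}^N(\vp_x-\vp_{x-1})j_x .
\]
For smooth $\vp$, summation by parts gives
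\begin{equation}\label{fd}
\sqrt N\,\mc L_0\hat\Lambda_\vp=\gamma^{-1}\sum_{x=2}^{N-1}(\vp_{x+1}-2\vp_x+\vp_{x-1})\phi_x-\vp_1p_1^2-\vp_Np_N^2+\beta_\vp .
\end{equation}
Here $\beta_\vp$ is a combination of $\phi_1,\phi_N,p_1g_1,p_Ng_{N-1}$ with coefficients $O(1/N)$, and it vanishes if $\vp$ vanishes near the ends. By Lemma \ref{quad}, $\|\beta_\vp\|_{-1}\lesssim N^{-1}\ln N$.

\subsection{The stationary covariance}
Conditionally on the flips, the dynamics preserves Gaussian laws \cite[Appendix A]{BKLL}. A centered Gaussian law of covariance $C_0$ therefore evolves into a mixture of centered Gaussian laws with the random covariance
\begin{equation}\label{Ct}
C_t=R_{t,0}C_0R_{t,0}^*+2\sum_bT_b\int_0^tR_{t,s}(p_b\otimes p_b)R_{t,s}^*\,ds .
\end{equation}
The right side is the identity when $C_0=1$ and both temperatures equal one. Hence the bounds $T_-\le C_0\le T_+$ are inherited by $C_t$. By Lemma \ref{relax}, every initial law converges to $\mu$, and so $T_-\le\bar C\le T_+$.

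Let $a_x$ and $\tilde a_x$ be the components of $\bar Cp_x$ and $\bar C^{-1}p_x$ orthogonal to $p_x$.

\begin{prop}\label{cov}
We have $\|\bar C-M_T\|\lesssim\ln N$ and
\[
a_x=\frac{\tau}{\gamma N}c_x+\epsilon_x,\qquad
\tilde a_x=-\frac{\tau}{\gamma NT_x^2}c_x+\tilde\epsilon_x,\qquad
\sum_x(|\epsilon_x|^2+|\tilde\epsilon_x|^2)\lesssim\frac{\ln^2N}{N^2}.
\]
\end{prop}

\begin{proof}
Stationarity of the second moments reads $\mc L_0^*\bar C=-2\sum_bT_bp_b^2$. Put $X=\bar C-2\sqrt N\,\Gamma\hat\Lambda_T$. Since $T$ is affine, \eqref{fd} gives $\mc L_0^*X=-2\Gamma\beta_T$. By Lemma \ref{gen}, $\mc D(X)\lesssim N^{-2}\ln^2N$ and $\|X\|\lesssim\ln N$.

The current term in $2\sqrt N\,\Gamma\hat\Lambda_T$ has norm $O(N^{-1/2})$, which gives the first claim. The component of $Xp_x$ orthogonal to $p_x$ has length $\frac14\|\nabla_xX\|$, which gives the formula for $a_x$.

Finally put $t_x=\bar C[p_x^2]$, and use
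\[
t_x\bar C^{-1}p_x=p_x-\bar C^{-1}a_x,\qquad T_x\bar C^{-1}c_x=c_x-\bar C^{-1}(\bar C-T_x)c_x .
\]
By \eqref{toep} and the first claim, $\sum_x(|t_x-T_x|^2+|(\bar C-T_x)c_x|^2)\lesssim\ln^2N$. The formula for $\tilde a_x$ follows.
\end{proof}

Three consequences will be needed. First, by \eqref{toep},
\begin{equation}\label{loc}
\sum_x|\bar C[d_x]-\bar d\,T_x|^2\lesssim\ln^2N,\qquad\|\bar CM_\psi\bar C-M_{T^2\psi}\|\lesssim\ln N .
\end{equation}

Second, $G(Y^d(\vp)Y(\psi))=N^{-1}\sum_x\vp_x(\bar CM_\psi\bar C)[d_x]$, so for Lipschitz test functions
\begin{equation}\label{Gcov}
G\bigl(Y^d(\vp)Y(\psi)\bigr)\to\bar d\int_0^1T^2\vp\psi .
\end{equation}
As $\|\Lambda_\vp\|_{\rm op}\to0$, the field $Y$ is asymptotically Gaussian under $G$. In particular the $\xi_n^N$ converge jointly to the $\xi_n$.

Third, suppose $w_x=N^{-1}h_xc_x+\epsilon'_x$, with $h_x$ bounded and $\sum|\epsilon'_x|^2\lesssim N^{-2}\ln^2N$. Expand $\partial_{w_x}^2$ and apply Lemma \ref{gen}(b) and the Cauchy--Schwarz inequality. This gives
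\begin{equation}\label{src}
\begin{split}
\sum_x\|\partial_x(\partial_{w_x}^2-N^{-2}h_x^2\partial_{c_x}^2)P\|&\lesssim N^{-3/2}\ln^2N\;\mc D(P)^{1/2},\\
\sum_x\|\partial_x\partial_{w_x}^2P\|&\lesssim N^{-1}\mc D(P)^{1/2}.
\end{split}
\end{equation}

\subsection{Higher correlations}
From now on, $\mu_t$ is the law of the velocity flip process started from $G$. Its covariance is $\bar C$ at all times. Take $C_0=\bar C$ in \eqref{Ct} and define
\[
F_k(t)=\E\ip{z,(C_t-\bar C)z}^k\in\mc P_{2k}.
\]
Thus $F_0=1$ and $F_1=0$. Let $\wick P$ denote Wick ordering with respect to $G$. The generating function of Wick powers gives
\begin{equation}\label{wick}
\mu_t(\wick P)=\frac{\ip{F_k(t),P}}{2^kk!},\qquad P\in\mc P_{2k}.
\end{equation}
Wick polynomials of odd degree have mean zero.

\begin{prop}\label{high}
For each $k\ge2$,
\[
\sup_t\|F_k(t)\|\lesssim1,\qquad\int_t^{t'}\mc D(F_k)\lesssim1+\frac{t'-t}{N^2}.
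\]
\end{prop}

\begin{proof}
Put $J_x=(\Gamma_x-1)\bar C=-4p_xa_x$ and $X=C_t-\bar C$. At a flip, $X$ jumps to $\Gamma_xX+J_x$. Between flips, by the stationary equation for $\bar C$,
\[
\dot X=\Bigl(-\mc A-\sum_bp_b\partial_b\Bigr)X-\tfrac12\sum_x\gamma_xJ_x .
\]
Therefore
\[
\dot F_k=\mc L_0^*F_k+\frac12\sum_x\gamma_x\Bigl[-kJ_x\nabla_xF_{k-1}+\sum_{i=2}^k\binom kiJ_x^{\,i}\,\Gamma_xF_{k-i}\Bigr].
\]
Pair the source with $P\in\mc P_{2k}$. Since $\sum|a_x|^2\lesssim1/N$, the first term contributes at most a constant times
\[
\sum_x|a_x|\,\|\nabla_xF_{k-1}\|\,\|\partial_xP\|\lesssim\mc D(F_{k-1})^{1/2}\mc D(P)^{1/2}.
\]
Each of the other terms contains the factor $p_xa_x^2$. By \eqref{src}, it contributes $O(N^{-1}\|F_{k-i}\|\mc D(P)^{1/2})$. Lemma \ref{gen}(a) now gives
\[
\tfrac d{dt}\mc N(F_k)+\alpha\mc D(F_k)\lesssim\mc D(F_{k-1})+N^{-2}\sum_{i\ge2}\|F_{k-i}\|^2 .
\]
We have $F_k(0)=0$ and $\mc D(F_k)\gtrsim N^{-2}\mc N(F_k)$. Both bounds follow by Gronwall's inequality and induction on $k$.
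\end{proof}

For homogeneous $P$ we have $\|\wick P\|_{L^2(G)}\asymp\|P\|$. Hence \eqref{wick} and Proposition \ref{high} give $|\mu_t(P)|\lesssim\|P\|_{L^2(G)}$ for every polynomial of bounded degree. On such polynomials, all Gaussian $L^r$ norms with $r<\infty$ are equivalent, with constants independent of dimension \cite{Ja}. Applying the bound to even powers of $P$, we get
\begin{equation}\label{transfer}
\|P\|_{L^r(\mu_t)}\lesssim\|P\|_{L^2(G)},\qquad r<\infty .
\end{equation}
This also holds for $\mu=\mu_\infty$. From here on, error terms that are polynomials are measured in $L^2(G)$, and \eqref{transfer} transfers these estimates to $\mu_t$.

We shall also use the following bound. If $v^1,v^2,v^3$ are Bessel families and $w$ is arbitrary, then
\begin{equation}\label{var}
\operatorname{Var}_G\Bigl(\sum_xv_x^1v_x^2v_x^3w_x\Bigr)\lesssim\sum_x|w_x|^2 .
\end{equation}
Indeed, every nonconstant term of the Wick expansion retains a Bessel factor, so \eqref{bessel} applies.

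\section{Energy fluctuations in the diffusive scale}\label{s:fl}

Write $t=sN^2$. We say that a quantity converges \emph{in mean} if it converges in $L^1([0,s_0],ds)$ for every $s_0$. Define
\[
K_s=\tau^2(-\Delta_0)^{-1}(1-e^{2Ds\Delta_0}),\qquad\Sigma_s=T^2+K_s .
\]
The kernel of $K_s$ is jointly continuous in all its variables. For $P\in\mc P_4$ put $\chi_t(P)=\mu_t(\wick P)$, and let
\[
W_t=\sum_x\gamma_x\,\chi_t(p_x^2\tilde a_x^2).
\]
By \eqref{wick} and \eqref{src},
\begin{equation}\label{Wb}
|W_t|\lesssim N^{-1}\mc D(F_2(t))^{1/2}.
\end{equation}

The quadratic variation of the dynamics is
\[
\mc Q(P,P')=\frac14\sum_x\gamma_x\nabla_xP\,\nabla_xP'+\sum_bT_b\,\partial_bP\,\partial_bP' ,
\]
so that $\mc L(PP')=P\mc LP'+P'\mc LP+2\mc Q(P,P')$. Let $\vp,\psi$ be smooth and vanish at $0$ and $1$. For $1<x<N$,
\begin{equation}\label{grad}
\nabla_x\hat\Lambda_\vp=-2\gamma^{-1}N^{-3/2}\vp'_x\,p_xc_x+O(N^{-5/2}),
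\end{equation}
while $\nabla_b\hat\Lambda_\vp$ and $\partial_b\hat\Lambda_\vp$ are $O(N^{-3/2})$. Together with \eqref{loc} and \eqref{var}, this gives
\begin{equation}\label{lln}
N^2\mc Q(\hat\Lambda_\vp,\hat\Lambda_\psi)=\frac1{\gamma N}\sum_x\vp'_x\psi'_xp_x^2c_x^2+o(1)=D\int_0^1T^2\vp'\psi'+o(1).
\end{equation}

\begin{prop}\label{fl}
Let $\vp,\psi$ be Lipschitz and let $d,d'$ be densities.

{\rm(a)} $\mu_t(Y(\vp)Y(\psi))\to\ip{\vp,\Sigma_s\psi}$, uniformly in $s\in[0,\infty]$.

{\rm(b)} In mean, $\chi_t(\Lambda_\vp^d\Lambda_\psi^{d'})\to\bar d\,\bar d'\ip{\vp,K_s\psi}$ and $\mu_t(Y^d(\vp)Y(\psi))\to\bar d\,\ip{\vp,\Sigma_s\psi}$.

{\rm(c)} In mean, $N^2W_t\to D\tau^2\tr(T^{-4}K_s)$.
\end{prop}

\begin{proof}
(a) Let $\vp^i(u)=\sqrt2\sin(\pi iu)$. Let $Z_i\in\mc P_2$ solve
\[
\mc L_0Z_i=-D\pi^2i^2N^{-2}\Lambda_{\vp^i},
\]
and write $\vp=\vp^i$. By \eqref{fd}, $\mc L_0(\hat\Lambda_\vp-Z_i)$ is the sum of three terms:
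\begin{itemize}
\item $N^{-2}(\gamma^{-1}\Lambda^\phi_{\vp''}-D\Lambda_{\vp''})$;
\item $N^{-1/2}\beta_\vp$;
\item a remainder in $\mc P_2$ of norm $O(N^{-5/2})$.
\end{itemize}
By Lemmas \ref{gen}(b) and \ref{quad}, the $\|\cdot\|_{-1}$ norm of the first term is $O(\delta^{-1/2}N^{-2}+\delta^{1/4}N^{-1}+N^{-3/2})$ for every $\delta$. That of the other two is $O(N^{-3/2}\ln N)$. Hence the total is $o(1/N)$, and
\[
\mc D(\hat\Lambda_\vp-Z_i)=o(N^{-2}),\qquad\|\Lambda_\vp-Z_i\|=o(1).
\]
Since $\mu_t(\mc Q(P,P))\lesssim\mc D(P)$ on $\mc P_2$, we may replace $\hat\Lambda_{\vp^i}$ by $Z_i$ when taking the mean of \eqref{lln}. Thus $m_{ij}(s)=\mu_t(\wick{Z_i}\,\wick{Z_j})$ satisfies
\[
\dot m_{ij}=-D\pi^2(i^2+j^2)m_{ij}+2D\int_0^1T^2(\vp^i)'(\vp^j)'+o(1),
\]
uniformly in $s$. The initial value is given by \eqref{Gcov}. Two integrations by parts give
\[
2\int T^2(\vp^i)'(\vp^j)'-\pi^2(i^2+j^2)\int T^2\vp^i\vp^j=\int T^2(\vp^i\vp^j)''=2\tau^2\delta_{ij}.
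\]
So the limiting equation is solved by $\ip{\vp^i,\Sigma_s\vp^j}$. The damping makes the convergence uniform on $[0,\infty]$. General test functions follow by approximation, since $\limsup_N\|\Lambda_\vp\|\lesssim\|\vp\|_{L^2}$ for continuous $\vp$.

(b) Note that
\[
\mu_t(Y^d(\vp)Y^{d'}(\psi))=G(Y^d(\vp)Y^{d'}(\psi))+\chi_t(\Lambda^d_\vp\Lambda_\psi^{d'}).
\]
By (a) and \eqref{Gcov}, it is therefore enough to replace each density in the last term by its multiple of the energy.

Put $\Lambda'=\Lambda_\psi^{d'}$ and define $X\in\mc P_2$ by $X[P]=\chi_t(P\Lambda')$. Then $X=\frac14\Lambda'(\partial)F_2$, where $\Lambda'(\partial)$ is the adjoint of multiplication by $\Lambda'$. In particular $\|X\|\lesssim1$. Both $\nabla_x\Lambda'$ and $A_x\Lambda'$ have the form $p_xv+f_xv'$, with $|v|+|v'|\lesssim N^{-1/2}$. The product rule and \eqref{bessel} give
\[
\mc D'(X)\lesssim\mc D(F_2)+N^{-1}.
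\]
This tends to zero in mean. Lemma \ref{quad}, applied to $d$ and to $\mc E$, yields $\chi_t(\Lambda_\vp^d\Lambda')-\bar d\,\chi_t(\Lambda_\vp\Lambda')\to0$ in mean. The second factor is treated in the same way.

(c) Put $\chi(x,y)=\chi_t(p_x^2c_y^2)$. Apply \eqref{src} with $w_x=(\gamma_x/\gamma)^{1/2}\tilde a_x$. In mean,
\[
N^2W_t-\gamma^{-1}\tau^2\sum_yT_y^{-4}\chi(y,y)\to0 .
\]
By Lemma \ref{gen}(c) and the Cauchy--Schwarz inequality,
\[
\sum_y\max_{|x-y|\le\ve N}|\chi(x,y)-\chi(y,y)|\lesssim\sqrt\ve\,N\,\mc D(F_2)^{1/2}.
\]
By Proposition \ref{high}, the right side has integral $O(\sqrt\ve)$ over bounded intervals of $s$.

Take a finite smooth partition of unity $(\eta_i)$ on $[0,1]$, with supports of diameter at most $\ve$, and put $\bar\eta_i=\eta_i/\int\eta_i$. Up to an error $O(\sqrt\ve)+o(1)$ in mean, $\sum_yT_y^{-4}\chi(y,y)$ equals
\[
\sum_i\chi_t\bigl(\Lambda^{p^2}_{\bar\eta_i}\Lambda^{c^2}_{\eta_iT^{-4}}\bigr).
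\]
By (b), this converges to $\gamma D\sum_i\ip{\bar\eta_i,K_s\eta_iT^{-4}}$. Let $\ve\to0$ and use the continuity of the kernel.
\end{proof}

\section{The relative entropy}\label{s:ent}

We bound the entropy production from below by a variational formula, as in the gradient flow approach to hydrodynamic limits \cite{FS}. A quadratic lower bound turns out to be precise enough. It requires only polynomial moments and no normalization of a reference measure, which is why large temperature differences cause no difficulty.

\subsection{Entropy production}
Let $\mc S=-\frac12\sum_x\gamma_x\nabla_x+\sum_bT_b\partial_b^2$.

\begin{lemma}\label{ep}
Let $U_0=-\frac12\ip{z,\bar C^{-1}z}$. For every polynomial $\Psi$,
\[
\frac d{dt}H(\mu_t|G)\le W_t+\mu_t\bigl(2\mc S\Psi+2\mc Q(U_0,\Psi)+\mc Q(\Psi,\Psi)\bigr)+O(N^{-3}),
\]
where the last term does not depend on $\Psi$.
\end{lemma}

\begin{proof}
The density $\rho$ of $\mu_t$ is a mixture of Gaussian densities with covariances between $T_-$ and $T_+$. For fixed $N$ it has Gaussian decay, and $\ln\rho$ and its derivatives grow at most polynomially. This justifies the computations below. We have $H(\mu_t|G)=S(G)-S(\mu_t)$ and
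\[
\frac d{dt}S(\mu_t)=\frac12\sum_x\gamma_x\,\mu_t\Bigl(\ln\frac\rho{\Gamma_x\rho}\Bigr)+\sum_b\Bigl(T_b\,\mu_t\bigl((\partial_b\ln\rho)^2\bigr)-1\Bigr).
\]
For positive $y,y'$ and real $w$,
\[
\tfrac12(y-y')\ln\frac y{y'}\ge\frac{(y-y')^2}{y+y'}\ge(y-y')w-\tfrac14(y+y')w^2 .
\]
Let $U$ be a polynomial and take $y=\rho$, $y'=\Gamma_x\rho$, $w=\nabla_xU$. This gives
\[
\mu_t\bigl(\ln(\rho/\Gamma_x\rho)\bigr)\ge\mu_t\bigl(2\nabla_xU-\tfrac12(\nabla_xU)^2\bigr).
\]
Integration by parts gives $\mu_t((\partial_b\ln\rho)^2)\ge\mu_t(-2\partial_b^2U-(\partial_bU)^2)$. Hence
\[
\tfrac d{dt}H(\mu_t|G)\le\mu_t\bigl(2\mc SU+\mc Q(U,U)\bigr)+2 .
\]

Take $U=U_0+\Psi$. Since $\nabla_xU_0=-2p_x\tilde a_x$, the terms without $\Psi$ equal
\[
W_t+G\bigl(2\mc SU_0+\mc Q(U_0,U_0)\bigr)+2 .
\]
Put $Q_x=\bar C^{-1}[p_x^2]$ and $\delta_x=t_xQ_x-1$. Then $G(p_x\tilde a_x)=-\delta_x$ and $G(\tilde a_x^2)=Q_x\delta_x$. By Wick's formula, the constant following $W_t$ is
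\[
-\sum_x\gamma_x\delta_x-\sum_b(T_bQ_b-1)+3\sum_x\gamma_x\delta_x^2 .
\]
The first two sums together equal $G(\mc LU_0)$, which is zero. Finally $\delta_x\lesssim|\tilde a_x|^2$, and $\sum|\tilde a_x|^4\lesssim N^{-3}$ by Proposition \ref{cov}.
\end{proof}

Taking $\Psi=0$ and using \eqref{Wb} and Proposition \ref{high}, we obtain
\begin{equation}\label{apriori}
H(\mu_t|G)\lesssim1+t/N^2 .
\end{equation}

\subsection{The sharp bound at macroscopic times}

\begin{prop}\label{sharp}
For every $s_0<\infty$, $\limsup_NH(\mu_{s_0N^2}|G)\le H_\infty$.
\end{prop}

\begin{proof}
Choose finitely many $\psi_i\in C_c^\infty(0,1)$ and a symmetric matrix $(B_{ij})$. Let $B=\sum B_{ij}\psi_i\otimes\psi_j$, an operator on $L^2(0,1)$. In Lemma \ref{ep} we take
\[
\Psi=\frac12\sum_{ij}B_{ij}Y_i^*Y_j^*,\qquad Y_i^*=\wick{\Gamma\hat\Lambda_{\psi_i}}=Y(\psi_i)+O(1/N).
\]
Note that $\mu_t(Y_i^*)=0$. For large $N$, $\Psi$ does not depend on $p_1,p_N$, so $2\mc S\Psi=\mc L\Psi+\Gamma\mc L\Gamma\Psi$. Below, $\partial=d/du$ and $\mathsf Q=-\partial T^2\partial$. We compute four limits.

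\emph{The term $\mc L\Psi$.} Its time integral is an increment of $\mu_t(\Psi)$. By Proposition \ref{fl}(a), over any interval of $s$ it converges to the integral of
\begin{equation}\label{t1}
\tfrac12\tr(B\dot K_s)=D\tr(K_s\partial^2B)+D\tau^2\tr B .
\end{equation}

\emph{The term $\Gamma\mc L\Gamma\Psi$.} It equals $\sum B_{ij}(Y_j^*\,\Gamma\mc L\Gamma Y_i^*+\mc Q(Y_i^*,Y_j^*))$. By \eqref{fd},
\[
N^2\Gamma\mc L\Gamma Y_i^*=\gamma^{-1}Y^\phi(\psi_i'')+\text{constant}+o(1).
\]
The constant does not contribute. Formula \eqref{grad} holds for $Y_i^*$ with the opposite sign, so \eqref{lln} holds for the $Y_i^*$ as well. By Proposition \ref{fl}(b), in mean,
\begin{equation}\label{t2}
N^2\mu_t(\Gamma\mc L\Gamma\Psi)\to D\tr(\Sigma_s\partial^2B)+D\tr(\mathsf QB).
\end{equation}

\emph{The term $\mc Q(\Psi,\Psi)$.} We have $\nabla_x\Psi=\sum B_{ij}Y_j^*\nabla_xY_i^*+O(N^{-3})$. Here and in the next term, the remainder contributes $O(N^{-3})$ after summation over $x$. By \eqref{lln} and Proposition \ref{fl}(a),
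\begin{equation}\label{t3}
N^2\mu_t(\mc Q(\Psi,\Psi))\to D\tr(\Sigma_sB\mathsf QB).
\end{equation}

\emph{The term $2\mc Q(U_0,\Psi)$.} By \eqref{grad}, Proposition \ref{cov} and \eqref{var},
\[
2N^2\mc Q(U_0,Y_i^*)=\frac{2\tau}\gamma P_i+\text{constant}+o(1),\qquad
P_i=N^{-1/2}\sum_x\frac{\psi'_{i,x}}{T_x^2}\,p_x^2c_x^2 .
\]
Indeed, the errors $\tilde\epsilon_x$ produce a polynomial with standard deviation $O(N^{-1/2}\ln N)$. Wick expansion, \eqref{loc} and the bound $\sum\bar C[p_xc_x]^2\lesssim1/N$ give
\[
P_i=\wick{P_i}+Y^{c^2}(\psi_i'/T)+\gamma D\,Y^{p^2}(\psi_i'/T)+\text{constant}+o(1).
\]

We claim that $\mu_t(\wick{P_i}\,Y(\psi_j))\to0$ in mean. The product is the sum of $\wick{P_i\Lambda_{\psi_j}}$, a Wick polynomial of degree four, and one of degree two. The last has mean zero. The second is obtained from $P_i$ by the derivation induced by $N^{-1/2}\bar CM_{\psi_j}$, so it is $O(N^{-1/2})$. For the first, \eqref{wick} and Lemma \ref{gen}(b) give
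\[
|\mu_t(\wick{P_i\Lambda_{\psi_j}})|\lesssim N^{-1/2}\sum_x\|\partial_x\partial_{c_x}F_3\|\lesssim(N\mc D(F_3))^{1/2}.
\]
This tends to zero in mean by Proposition \ref{high}, which proves the claim. Proposition \ref{fl}(b) now yields, in mean,
\begin{equation}\label{t4}
2N^2\mu_t(\mc Q(U_0,\Psi))\to4D\tau\tr(\Sigma_sT^{-1}\partial B).
\end{equation}

Let $\mc J_s(B)$ be the sum of $D\tau^2\tr(T^{-4}K_s)$ and the right sides of \eqref{t1}--\eqref{t4}. We may use a different $B$ on each piece of a partition of $[0,s_0]$. Since $H(\mu_0|G)=0$, Lemma \ref{ep} and Proposition \ref{fl}(c) give
\[
\limsup_NH(\mu_{s_0N^2}|G)\le\int_0^{s_0}\mc J_s(B_s)\,ds
\]
for every such piecewise constant $B_s$. Appendix \ref{a:mac} shows that the infimum of the right side is at most $H_\infty$.
\end{proof}

\subsection{Passage to the stationary state}

\begin{prop}\label{long}
For every integer $n\ge1$, $H(\mu|G)\le H(\mu_{nN^2}|G)+O(e^{-\alpha n})$, uniformly in $N$.
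\end{prop}

\begin{proof}
Let $W_2$ be the quadratic Wasserstein distance for the norm $|z|$, and let $I(\rho|G)=\rho(|\nabla\ln(d\rho/dG)|^2)$. We use two known inequalities. Talagrand's inequality \cite{Ta} states that $W_2(\rho,G)^2\le2T_+H(\rho|G)$. Since $G$ is log-concave, the HWI inequality \cite[Corollary 20.13]{Vi} gives
\[
H(\rho'|G)\le H(\rho|G)+W_2(\rho,\rho')\,I(\rho'|G)^{1/2}.
\]
Related passages from transport estimates to entropy estimates appear in \cite{PW} and, for oscillator chains, in \cite{Lu}.

Couple two copies of the process through the same flips and Brownian motions. Lemma \ref{relax}, Talagrand's inequality and \eqref{apriori} give
\[
W_2(\mu_{(n+1)N^2},\mu_{nN^2})\lesssim e^{-\alpha n}W_2(\mu_{N^2},G)\lesssim e^{-\alpha n}.
\]

To bound $I(\mu_t|G)$, lower both bath temperatures by $\ve_0=T_-/2$, and let $\mu_t'$ and $G'$ be the corresponding measures. By \eqref{Ct}, $\mu_t$ and $G$ are obtained from them by adding Gaussian noise of covariance $\ve_0$.

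Let $X_\ve$ have the law $\mu_t'$ with noise of covariance $\ve$ added, realized along one Brownian path. Let $\rho_\ve$ be its density, $C^\ve=\bar C-\ve_0+\ve$ its covariance, and $\mathsf s_\ve=\nabla\ln\rho_\ve(X_\ve)+(C^\ve)^{-1}X_\ve$. For $\ve<\ve_0$, the usual convolution identities for the score give
\[
\mathsf s_{\ve_0}=\bar C^{-1}C^\ve\,\E[\mathsf s_\ve\,|\,X_{\ve_0}].
\]
Thus $\E|\mathsf s_\ve|^2\ge I(\mu_t|G)$. By de Bruijn's identity, the relative entropy decreases at rate $\frac12\E|\mathsf s_\ve|^2$ as $\ve$ increases. Applying \eqref{apriori} to the colder chain, we get
\[
I(\mu_t|G)\le2\ve_0^{-1}H(\mu_t'|G')\lesssim1+t/N^2 .
\]

The HWI inequality now gives
\[
H(\mu_{(n+1)N^2}|G)-H(\mu_{nN^2}|G)\lesssim e^{-\alpha n}\sqrt{n+1}.
\]
Sum these increments and use the lower semicontinuity of relative entropy.
\end{proof}

\section{The likelihood ratio}\label{s:end}

\begin{proof}[Proof of Theorem \ref{main}]
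Propositions \ref{sharp} and \ref{long} give $\limsup_NH(\mu|G)\le H_\infty$. Put
\[
\ell_m=\ln L^{(m)}(\xi^N),\qquad H_m=\tfrac12\sum_{n\le m}\bigl(\kappa_n-\ln(1+\kappa_n)\bigr).
\]
By Proposition \ref{fl}(a), $\mu((\xi_n^N)^2)\to1+\kappa_n$, so $\mu(\ell_m)\to H_m$. By \eqref{transfer}, $\mu(\ell_m^2)+G(\ell_m^2)\le c(m)$ uniformly in $N$.

For $r>0$ define the probability measure $\pi=Z_N^{-1}e^{\ell_m\wedge r}G$. By the central limit theorem under $G$, $Z_N\to\E(L^{(m)}(\xi)\wedge e^r)$. This limit is at most one, and it tends to one as $r\to\infty$. Moreover
\[
0\le H(\mu|\pi)=H(\mu|G)-\mu(\ell_m\wedge r)+\ln Z_N\le H(\mu|G)-H_m+\frac{c(m)}r+o(1).
\]
Letting $N$, $r$ and $m$ tend to infinity in this order gives $\liminf_NH(\mu|G)\ge H_\infty$. This proves \eqref{Hlim}.

The same inequality and Pinsker's inequality give
\[
\limsup_N\|L_N-Z_N^{-1}e^{\ell_m\wedge r}\|^2_{L^1(G)}\le2\bigl(H_\infty-H_m+c(m)/r\bigr).
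\]
Since $G(\ell_m>r)\le c(m)/r^2$, letting $r\to\infty$ and then $m\to\infty$ proves \eqref{Llim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By \eqref{Llim}, $(L_N,\xi^N)$ converges in law under $G$ to $(L_\infty,\xi)$. The entropy bound makes $L_N$ uniformly integrable. This gives the limit of the total variation distance and one direction of contiguity. The other direction follows from $L_\infty>0$, and the limit is nonzero because $L_\infty$ is not constant.

Under the weight $L_\infty$, the $\xi_n$ are independent centered Gaussian variables of variance $1+\kappa_n$. This is therefore the limit law of $\xi^N$ under $\mu$. The functions $e_n/T$ span a dense subspace of $L^2$, and $T(1+\mathsf k)T=T^2+\tau^2(-\Delta_0)^{-1}$. The last assertion follows by approximation, using \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Write $\vartheta=T\sum_n\sqrt{\kappa_n}\zeta_ne_n$ with independent standard Gaussian $\zeta_n$. Let $\vartheta_m$ be the sum over $n\le m$. For centered Gaussian measures with covariances bounded above and below, the total variation distance is at most a constant times the Hilbert--Schmidt distance of the covariances. Replacing $\vartheta$ by $\vartheta_m$ therefore changes the mixture by $O(\E\|\vartheta-\vartheta_m\|_{L^2})+o(1)$.

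Fix $\zeta$ and put $X=N^{-1/2}M_{\vartheta_m}$. Then $\|X\|\lesssim1$ and $\|X\|_{\rm op}\to0$. Expanding the Gaussian density and using \eqref{toep} and \eqref{loc}, we find, in $G$-probability,
\begin{align*}
\ln\frac{dG^{\vartheta_m}}{dG}&=\tfrac12\wick{\ip{z,\bar C^{-1}X\bar C^{-1}z}}-\tfrac14\tr(\bar C^{-1}X)^2+o(1)\\
&=\sum_{n\le m}\bigl(\sqrt{\kappa_n}\,\zeta_n\xi_n^N-\tfrac12\kappa_n\zeta_n^2\bigr)+o(1).
\end{align*}
Jointly in $(z,\zeta)$, these likelihood ratios converge in law to a variable of mean one, so they are uniformly integrable. The exponential of the last sum is bounded when $(\xi_n^N)_{n\le m}$ stays in a bounded set, and its average over $\zeta$ is $L^{(m)}(\xi^N)$. Hence the density of $\E\,G^{\vartheta_m}$ differs from $L^{(m)}(\xi^N)$ by $o(1)$ in $G$-probability. The conclusion follows from \eqref{Llim} and the uniform integrability of $L_N$.
\end{proof}

\appendix

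\section{Estimates for the generator}\label{a:gen}

\begin{proof}[Proof of Lemma \ref{gen}]
(a) We modify the norm, as in the hypocoercivity method of \cite{DMS}. The symmetric part $\mc S_0$ of $\mc L_0$ is nonpositive and bounded on $\mc P_n$. Put
\[
\mc D_0(P)=-\ip{P,\mc L_0P}=\tfrac14\sum_x\gamma_x\|\nabla_xP\|^2+\sum_b\|\partial_bP\|^2 .
\]
Then $\mc D(P)\asymp\mc D_0(P)+\|\mc AP\|^2\lesssim\|P\|^2$, and $\|\mc S_0P\|^2\lesssim\mc D_0(P)$. Checking on monomials, $\|(1-\Gamma)P\|^2\le\sum_x\|\nabla_xP\|^2$.

The operator $\Gamma\mc A=-\mc A\Gamma$ is symmetric and bounded, and
\begin{align*}
\ip{\Gamma\mc AP,\mc L_0P}&=-\|\mc AP\|^2+\ip{\mc A(1-\Gamma)P,\mc AP}+\ip{\Gamma\mc AP,\mc S_0P}\\
&\le-\tfrac12\|\mc AP\|^2+O(\mc D_0(P)).
\end{align*}
For a small fixed $\ve$, the operator $\Theta=1+\ve\Gamma\mc A$ thus satisfies $\ip{\Theta P,\mc L_0P}\le-\alpha\mc D(P)$ and $\mc D(\Theta P)\lesssim\mc D(P)$. Take $\mc N(P)=\ip{P,\Theta P}$. Conjugation by $\Gamma$ gives the result for $\mc L_0^*$.

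(b) and (c). The first bound in (b) follows from
\[
2A_x=\mc A-\Gamma_x\mc A\Gamma_x=\nabla_x\mc A+\Gamma_x\mc A\nabla_x
\]
and $\sum_x\|\nabla_x\mc AP\|^2\lesssim\|\mc AP\|^2$.

Since $\ip{f_x,f_{x+1}}=-1$, the commutator $[A_x,A_{x+1}]$ generates the rotations of the plane $(p_x,p_{x+1})$ at unit speed. Let $\sigma_x$ be the quarter turn in this plane. Then $\|\sigma_xP-P\|\lesssim\|A_xP\|+\|A_{x+1}P\|$, and therefore
\begin{equation}\label{swap}
\sum_x\|\sigma_xP-P\|^2\lesssim\mc D(P).
\end{equation}
We have $\partial_{x+1}\sigma_x=\pm\sigma_x\partial_x$, and $\sigma_x$ commutes with $\partial_{c_y}$. It follows that
\begin{align*}
\bigl|\|\partial_{x+1}P\|-\|\partial_xP\|\bigr|&\lesssim\|\sigma_xP-P\|,\\
\bigl|\|\partial_{x+1}\partial_{c_y}P\|-\|\partial_x\partial_{c_y}P\|\bigr|&\lesssim\|\partial_{c_y}(\sigma_xP-P)\| .
\end{align*}
Telescoping the first inequality from $x=1$ gives $\|\partial_xP\|^2\lesssim x\mc D(P)$. Telescoping the second, and summing over $y$ with \eqref{bessel}, gives
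\[
\sum_y\max_x\|\partial_x\partial_{c_y}P\|^2\lesssim N\mc D(P).
\]
For $n=4$ we have $(\partial_x^2-\partial_{x+1}^2)\partial_{c_y}^2P=\partial_{x+1}^2\partial_{c_y}^2(\sigma_xP-P)$. So \eqref{bessel} and \eqref{swap} prove (c).

It remains to bound $\|P\|$. Since $[A_x,\partial_x]=\partial_{f_x}$, we have $\|\partial_{f_x}P\|^2\lesssim N\mc D(P)$. If $\nu>0$, then
\[
n\|P\|^2\le\sum_x\bigl(\|\partial_xP\|^2+\nu^{-2}\|\partial_{f_x}P\|^2\bigr)\lesssim N^2\mc D(P).
\]

If $\nu=0$, let $\sigma'_x$ be the reflection along $f_x$. It exchanges $g_{x-1}$ and $g_x$ and fixes the other $g_y$. It is the conjugate of $\Gamma_x$ by a quarter turn generated by $A_x$, so $\|\sigma_x'P-P\|\lesssim\|A_xP\|+\|\nabla_xP\|$. For $y>x$, the vector $g_y-g_x$ is the image of $f_{x+1}$ under a product of distinct reflections of this kind. Hence $\|\partial_{g_y-g_x}P\|^2\lesssim N\mc D(P)$. Averaging over $y$ and using $\sum_yg_y=0$ gives $\|\partial_{g_x}P\|^2\lesssim N\mc D(P)$. Conclude with
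\[
n\|P\|^2=\sum_x\|\partial_xP\|^2+\sum_x\|\partial_{g_x}P\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{quad}]
Put $\theta_x=X[p_x^2]$ and $r_x=Xf_x-\theta_xf_x$. We have $|Xp_x-\theta_xp_x|\lesssim\|\nabla_xX\|$. The matrix of $A_xX$ is the commutator of $X$ with the generator of the rotation. Applying it to $p_x$ gives $|r_x|\lesssim\|A_xX\|+\|\nabla_xX\|$. Evaluating $\ip{f_x,Xf_{x+1}}$ in two ways then gives
\begin{equation}\label{rows}
\sum_x|r_x|^2+\sum_x(\theta_{x+1}-\theta_x)^2\lesssim\mc D'(X).
\end{equation}

Every density is a combination of $p_x^2$ and of products $v_xv_x'$ with $v_x,v_x'\in\{g_x,g_{x-1},\nu q_x\}$. Let $V_\delta\subset V_q$ be spanned by the normal modes for which the eigenvalue of $\Phi$ is below $\delta$. Its dimension is $O(N\sqrt\delta)$. Write
\[
v_x=\sum_yh_{xy}f_y+w_x,
\]
where $w_x$ is the projection of $v_x$ on $V_\delta$. The Bessel property gives $\|h\|_{\rm op}\lesssim\delta^{-1/2}$ and $\sum|w_x|^2\lesssim N\sqrt\delta$. Now
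\begin{align*}
X[v_xv_x']-\theta_x\ip{v_x,v_x'}={}&\Bigl\langle\sum_yh_{xy}r_y,v_x'\Bigr\rangle+\sum_yh_{xy}(\theta_y-\theta_x)\ip{f_y,v_x'}\\
&+\ip{w_x,(X-\theta_x)v_x'}.
\end{align*}
In the second term only $|y-x|\le1$ contributes. By \eqref{rows}, the first two terms have $\ell^2$ norm $O(\delta^{-1/2}\mc D'(X)^{1/2})$. The last has $\ell^1$ norm $O(N^{1/2}\delta^{1/4}\|X\|)$. Finally $\sum_x|\theta_x|\,|\tr d_x-\bar d|\lesssim\|X\|$. This proves the first assertion.

For the second, by symmetry it is enough to treat $\phi_1=\frac12(p_1^2+f_1q_1+q_1^2)$. Normalize $\mc D(X)=1$. Then $|Xp_1|+|Xf_1|\lesssim1$ and $|\theta_k|\lesssim\sqrt k$, so only $X[q_1^2]$ remains. By \eqref{rows}, for any sequence $h\in\ell^2$,
\begin{equation}\label{row2}
\Bigl\langle\sum_yh_yf_y,Xq_k\Bigr\rangle=-h_k\theta_k+O(\|h\|_{\ell^2}|q_k|).
\end{equation}
If $\nu>0$, take $k=1$ and $h_y=-\Phi^{-1}_{1y}$. This gives $|X[q_1^2]|\lesssim1$.

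If $\nu=0$, put $m_k=q_k/k$, so that $|m_k|\le k^{-1/2}$ and $m_{N+1}=0$. Let $k<k'\le\min(2k,N+1)$. Since $\Phi^{-1}_{ky}=k\wedge y-ky/(N+1)$,
\[
m_k-m_{k'}=-\sum_{y<k'}\Bigl(\frac{k\wedge y}k-\frac y{k'}\Bigr)f_y .
\]
The coefficients are bounded by one, so their $\ell^2$ norm is $O(\sqrt k)$. By \eqref{row2},
\[
X[m_k^2]-X[m_{k'}^2]=\ip{m_k-m_{k'},X(m_k+m_{k'})}=O(1).
\]
Summing over dyadic scales gives $|X[q_1^2]|\lesssim\ln N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{relax}]
The quadratic form $Z(z)=\int_0^\infty\E|R_{t,0}z|^2dt$ is finite by Lemma \ref{gen}, and it solves $\mc L_0Z=-|z|^2$. The polynomial $|z|^2$ has norm $O(\sqrt N)$. Lemma \ref{gen} therefore gives $\mc D(Z)\lesssim N^3$ and $\theta_x:=Z[p_x^2]\lesssim N^2$.

Let $z(t)$ be the deterministic damped flow generated by
\[
\mc L_1=\mc A-\sum_x\gamma_xp_x\partial_x-\sum_bp_b\partial_b .
\]
On linear functions $\mc L_1=\mc L_0$, so Lemma \ref{gen} gives $|z(t)|\lesssim e^{-\alpha t/N^2}|z|$. Also $\mc L_0Z=\mc L_1Z+2\sum_x\gamma_x\theta_xp_x^2$. Hence
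\[
Z(z)=\int_0^\infty\Bigl(|z(t)|^2+2\sum_x\gamma_x\theta_xp_x(t)^2\Bigr)dt\lesssim N^2|z|^2,
\]
because $2\int_0^\infty\sum_x\gamma_xp_x(t)^2dt\le|z|^2$. As $|R_{t,0}z|$ is nonincreasing, $\E|R_{t,0}z|^2\le Z(z)/t$. This is at most $|z|^2/2$ at a time of order $N^2$, and the Markov property finishes the proof.
\end{proof}

\section{The macroscopic variational problem}\label{a:mac}

In this appendix $\ip{\cdot,\cdot}_2$ is the Hilbert--Schmidt product on $L^2(0,1)$, and we omit the index $s$. Integration by parts gives
\[
\tr\bigl(T^2(\partial^2+4\tau T^{-1}\partial)B\bigr)+\tr(\mathsf QB)=-\tau^2\tr B .
\]
Also $2\partial^2+4\tau T^{-1}\partial=-2T^{-2}\mathsf Q$. Substituting $\Sigma=T^2+K$ in \eqref{t2} and \eqref{t4}, we obtain
\begin{equation}\label{J}
D^{-1}\mc J(B)=\tau^2\tr(T^{-4}K)-2\ip{T\partial T^{-2}K,T\partial B}_2+\ip{T\partial B\,\Sigma,T\partial B}_2 .
\end{equation}
This is continuous in the norm $\|\partial B\|_2$, uniformly in $s$. It therefore extends to symmetric kernels in $H_0^1((0,1)^2)$, among which the finite sums used in Proposition \ref{sharp} are dense.

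Choose
\[
B_*=T^{-2}-\Sigma^{-1}=T^{-2}K\Sigma^{-1}.
\]
It is symmetric and has range in $H_0^1$. Moreover $\partial B_*$ is continuous in $s\ge0$ in Hilbert--Schmidt norm, because $\partial K$ is. So $B_*$ can be approximated uniformly on $[0,s_0]$ by admissible piecewise constant choices, and it remains to compute $\int\mc J(B_*)\,ds$.

Since $B_*\Sigma=T^{-2}K$ and $T^2\partial T^{-2}=\partial-2\tau T^{-1}$, formula \eqref{J} becomes
\[
D^{-1}\mc J(B_*)=\tau^2\tr(T^{-4}K)-\ip{\partial K,\partial B_*}_2+2\tau\ip{T^{-1}K,\partial B_*}_2 .
\]
Put $\mathsf k_s=T^{-1}KT^{-1}$ and $\mathsf b=\mathsf k_s(1+\mathsf k_s)^{-1}$, so that $B_*=T^{-1}\mathsf bT^{-1}$. Every eigenfunction $e$ of $\mathsf k_s$ with nonzero eigenvalue lies in $H^1_0$, and thus satisfies $\int e\,(e/T)'=-\frac\tau2\int e^2T^{-2}$. Evaluating the trace in this basis and using $\mathsf k_s\mathsf b=\mathsf k_s-\mathsf b$, we get
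\begin{align*}
2\tau\ip{T^{-1}K,\partial B_*}_2&=2\tau\tr(\mathsf k_s\,\partial\,T^{-1}\mathsf b)=-\tau^2\tr\bigl(T^{-2}(\mathsf k_s-\mathsf b)\bigr)\\
&=-\tau^2\tr(T^{-4}K)+\tau^2\tr B_* .
\end{align*}
As $\dot K=2D(\tau^2+\Delta_0K)$, it follows that for $s>0$
\[
\mc J(B_*)=\tfrac12\tr(B_*\dot K)=\tfrac12\tr(\mathsf b\,\dot{\mathsf k}_s)=\frac d{ds}\,\tfrac12\tr\bigl(\mathsf k_s-\ln(1+\mathsf k_s)\bigr).
\]
The operators $\mathsf k_s$ increase from $0$ to $\mathsf k$ and are continuous in trace norm. Hence
\[
\int_0^{s_0}\mc J_s(B_*)\,ds=\tfrac12\tr\bigl(\mathsf k_{s_0}-\ln(1+\mathsf k_{s_0})\bigr)\le H_\infty ,
\]
which is the bound used in Proposition \ref{sharp}.

\end{document}
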